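# A short proof of the Bernstein–von Mises theorem for Wright–Fisher hidden Markov models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malgieri, Ascolani, Giordano and Ruggiero proved that the joint posterior in a Wright–Fisher hidden Markov model is consistent, with Gaussian fluctuations at positive frequencies and Gamma fluctuations at zero frequencies. We give a short, self-contained proof. The posterior is a product of Dirichlet laws multiplied by one continuous positive function that does not depend on the data. Stirling's formula and Scheffé's lemma then give every part of the theorem at once. The conclusion is also stronger: the convergence is almost sure, and in free coordinates it holds in total variation even at the boundary.

## 1. The theorem

### The model

Let $\Delta$ be the closed probability simplex in $\mathbb R^d$, $d\ge2$. Fix $\alpha\in(0,\infty)^d$ and put $\theta=\sum_j\alpha_j$. Write $\pi_a$ for the Dirichlet law with parameter $a$, and also for its density in any $d-1$ of the coordinates. For $\ell\in\mathbb Z_+^d$, write $|\ell|=\sum_j\ell_j$ and $x^\ell=\prod_jx_j^{\ell_j}$.

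The neutral Wright–Fisher diffusion with mutation parameter $\alpha$ has stationary law $\pi_\alpha$ and transition density

$$
p_h(x,y)=\sum_{m\ge0}\mathbb P(N_h=m)\sum_{|\ell|=m}\binom m\ell x^\ell\,\pi_{\alpha+\ell}(y),\qquad h>0. \tag{1}
$$

Here $N$ is the pure death process started from infinity with rates $\lambda_j=j(j-1+\theta)/2$. That is, for independent exponential variables $\tau_j$ with rates $\lambda_j$,

$$
\{N_h>m\}=\{S_m>h\},\qquad S_m=\sum_{j>m}\tau_j .
$$

Formula (1) is classical [5, 11, 3]; see also [6, Section 2]. It is how the prior is specified in [1], and it is all that we use about the diffusion.

Fix times $t_1<\dots<t_k$ and put $h_i=t_i-t_{i-1}$. Under the prior, $X=(X_1,\dots,X_k)$ is the stationary diffusion at these times. At each time we observe $n$ categorical variables, with count vector $\mathbf n_i=(n_{ij})_{j\le d}$ and proportions $\hat x_i=\mathbf n_i/n$. The joint posterior $Q_n$ has density proportional to

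$$
\pi_\alpha(x_1)\prod_{i=2}^kp_{h_i}(x_{i-1},x_i)\prod_{i=1}^kx_i^{\mathbf n_i}. \tag{2}
$$

The actual data at time $t_i$ are the first $n$ terms of an i.i.d. categorical sequence with probability vector $x_i^*\in\Delta$. The $k$ sequences may depend on one another arbitrarily. Write $x^*=(x_1^*,\dots,x_k^*)$ and $\hat x=(\hat x_1,\dots,\hat x_k)$.

### Statement

Let $A_i=\{j:x_{ij}^*>0\}$, and define

$$
U_i=\big(\sqrt n\,(X_{ij}-\hat x_{ij})\big)_{j\in A_i},\qquad V_i=(nX_{ij})_{j\notin A_i}.
$$

The limit law is

$$
\Lambda=\bigotimes_{i=1}^k\Lambda_i,\qquad
\Lambda_i=\mathcal N(0,\Sigma_i)\otimes\bigotimes_{j\notin A_i}\mathrm{Gamma}(\alpha_j,1),\qquad
\Sigma_i=\big(x_{ij}^*\delta_{jl}-x_{ij}^*x_{il}^*\big)_{j,l\in A_i}.
$$

The coordinates of $X_i$ sum to one, so one coordinate of $(U_i,V_i)$ is redundant. Let $W_i\in\mathbb R^{d-1}$ be $(U_i,V_i)$ with the first coordinate of $U_i$ deleted. Let $\Lambda_i'$ be the corresponding marginal of $\Lambda_i$.

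**Theorem 1.** *Almost surely, as $n\to\infty$:*

- **(a)** *$Q_n$ converges weakly to the point mass at $x^*$.*
- **(b)** *The law of $(U_i,V_i)_{i\le k}$ under $Q_n$ converges weakly to $\Lambda$.*
- **(c)** *If every $x_{ij}^*$ is positive, the convergence in (b) holds in total variation.*
- **(d)** *In all cases, the law of $(W_i)_{i\le k}$ under $Q_n$ converges to $\bigotimes_i\Lambda_i'$ in total variation.*

The deletion in (d) is necessary. If some $x_{ij}^*$ vanishes, then $\sum_{l\in A_i}U_{il}$ is almost surely negative under $Q_n$ and zero under $\Lambda$. The laws in (b) are then mutually singular.

## 2. Previous work and what is new

The main theorem of Malgieri, Ascolani, Giordano and Ruggiero [1, Theorem 3.9] states (a) almost surely, and (b) and (c) in probability. Theirs is the only proof I know. It proceeds as follows.

1. Condition on both neighbouring states, and expand the law of $X_i$ as a doubly infinite Dirichlet mixture with data-dependent weights.
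2. Truncate the mixture uniformly, using estimates of its gamma-function coefficients and a tail bound for $N_h$.
3. Prove consistency, and separately prove a limit theorem for each remaining component.
4. Show that the components with the wrong Gamma limit have vanishing weight.
5. Reassemble the conditional laws into a joint law by an induction on the times.

For (c), it also invokes the general parametric Bernstein–von Mises theorem [12, Theorem 10.1].

**What is new** is a proof that treats the whole posterior at once, through the factorization (8) below. We retain a tail bound for $N_h$ and one Dirichlet limit, and prove both in full. The rest becomes a single application of dominated convergence. There are no bridges, posterior mixture weights, uniform truncations or inductions, and no Bernstein–von Mises theorem is quoted. The same calculation covers the interior and the boundary, and consistency is a by-product. Part (d) and the almost sure form of (b) and (c) go beyond [1].

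The ingredients have precedents.

- The exponential Markov argument for $N_h$ is that of [1, Proposition 3.1]. The polynomials $\xi_m$ in Lemma 2 appear in [6].
- Much sharper two-sided bounds on the kernel in Lemma 2 are known from heat-kernel theory [8, 9, 7].
- Local limit theorems for Dirichlet laws at interior points appear in [4, 10]. Favero and Hult [4] combine one with dominated convergence to study sampling probabilities. That a continuous positive factor in the prior cancels in the limit is an idea going back to Laplace.
- Bochkina and Green [2] prove Gaussian–Gamma limits in total variation, in probability, for a general class of boundary problems, under assumptions on the likelihood, the prior and posterior concentration.

We use none of these results. Section 3 is the entire proof of Theorem 1. Section 4, which is not needed for it, recovers the prediction and smoothing results of [1] and improves their plug-in rate from $n^{-1/2}$ to $n^{-1}$.

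## 3. Proof of Theorem 1

By the strong law of large numbers, applied to each time separately, almost surely

$$
\hat x_i\to x_i^*,\qquad n_{ij}=0\ \text{ for all } n \text{ and all } j\notin A_i\qquad(i=1,\dots,k).
$$

Fix a data sequence with these properties. The rest of the proof is deterministic, so dependence between times plays no role.

### Step 1. The kernel

**Lemma 2.** *For $h>0$, the function $K_h(x,y)=p_h(x,y)/\pi_\alpha(y)$ extends to a continuous, strictly positive function on $\Delta\times\Delta$.*

*Proof.* Let $Z\sim\pi_\alpha$. Since $\pi_{\alpha+\ell}(y)=y^\ell\pi_\alpha(y)/\mathbb EZ^\ell$, formula (1) reads

$$
K_h=\sum_{m\ge0}\mathbb P(N_h=m)\,\xi_m,\qquad
\xi_m(x,y)=\sum_{|\ell|=m}\binom m\ell\frac{x^\ell y^\ell}{\mathbb EZ^\ell}. \tag{3}
$$

Put $c=\mathbb E\min_jZ_j>0$. Jensen's inequality gives $\mathbb EZ^\ell\ge c^{|\ell|}$. So the polynomial $\xi_m$ satisfies $0\le\xi_m\le c^{-m}(\sum_jx_jy_j)^m\le c^{-m}$ on $\Delta\times\Delta$.

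Let $m\ge1$ and $s=m^2/4$. For $j>m$ we have $\lambda_j\ge j(j-1)/2\ge2s$. Hence $\mathbb Ee^{s\tau_j}=(1-s/\lambda_j)^{-1}\le e^{2s/\lambda_j}$, and $\sum_{j>m}\lambda_j^{-1}\le2/m$. By Markov's inequality,

$$
\mathbb P(N_h>m)=\mathbb P(S_m>h)\le e^{4s/m-sh}=e^{m-hm^2/4}. \tag{4}
$$

Thus (3) converges uniformly, and $K_h$ is continuous. Finally $\xi_0=1$, so

$$
K_h\ge\mathbb P(N_h=0)\ge\mathbb P(\tau_1+\dots+\tau_m\le h/2)\,\mathbb P(S_m\le h/2).
$$

The first factor is positive for every $m$. The second is positive for large $m$, by (4) with $h/2$ in place of $h$. ∎

### Step 2. One Dirichlet law

**Lemma 3.** *If $X_i\sim\pi_{\alpha+\mathbf n_i}$, then the density of $W_i$ converges pointwise to the density of $\Lambda_i'$.*

*Proof.* Drop the index $i$, and relabel the types so that $A=\{1,\dots,r\}$. Let $\gamma_a$ be the $\mathrm{Gamma}(a,1)$ density, set to zero on $(-\infty,0]$. Let $\varphi_q$ be the $\mathcal N(0,q)$ density.

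If $a>0$ is fixed, $b/n\to q>0$ and $z_n\to z$, then

$$
\sqrt n\,\gamma_{b+a}(b+\sqrt n\,z_n)
=\sqrt n\,\gamma_{b+a}(b)\,\Big(1+\frac{\sqrt n\,z_n}{b}\Big)^{b+a-1}e^{-\sqrt n\,z_n}
\longrightarrow\varphi_q(z). \tag{5}
$$

Indeed, $\gamma_{b+a}(b)\sim(2\pi b)^{-1/2}$ by Stirling's formula, and $\log(1+\varepsilon)=\varepsilon-\varepsilon^2/2+O(\varepsilon^3)$.

The value $W=w=(u_2,\dots,u_r,v_{r+1},\dots,v_d)$ corresponds to the point $x$ given by

$$
x_j=\hat x_j+\frac{u_j}{\sqrt n}\ \ (j\le r),\qquad x_j=\frac{v_j}n\ \ (j>r),\qquad
u_1:=-\sum_{j=2}^ru_j-\frac1{\sqrt n}\sum_{j>r}v_j. \tag{6}
$$

The Jacobian of $w\mapsto(x_2,\dots,x_d)$ is $n^{-(r-1)/2-(d-r)}$. Since $\sum_jx_j=1$, direct substitution gives the familiar identity

$$
\pi_{\alpha+\mathbf n}(x)=n^{d-1}\,\frac{\prod_{j=1}^d\gamma_{n_j+\alpha_j}(nx_j)}{\gamma_{n+\theta}(n)}.
$$

So, by (5), the density of $W$ satisfies

$$
\frac{\prod_{j\le r}\sqrt n\,\gamma_{n_j+\alpha_j}(n_j+\sqrt n\,u_j)}{\sqrt n\,\gamma_{n+\theta}(n)}\prod_{j>r}\gamma_{\alpha_j}(v_j)
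\ \longrightarrow\
\frac{\varphi_{x_1^*}\big(-\sum_{j=2}^ru_j\big)\prod_{j=2}^r\varphi_{x_j^*}(u_j)}{\varphi_1(0)}\prod_{j>r}\gamma_{\alpha_j}(v_j). \tag{7}
$$

Take independent $G_j\sim\mathcal N(0,x_j^*)$, $j\le r$, with sum $T$. The last fraction is the conditional density of $(G_2,\dots,G_r)$ given $T=0$; it equals $1$ if $r=1$. Since $\operatorname{Var}T=1$ and $\operatorname{Cov}(G_j,T)=x_j^*$, the law of $(G_1,\dots,G_r)$ given $T=0$ is $\mathcal N(0,\Sigma)$. Hence the limit in (7) is the density of $\Lambda'$. ∎

### Step 3. The posterior

By (2), the density of $Q_n$ is proportional to

$$
g(x)\prod_{i=1}^k\pi_{\alpha+\mathbf n_i}(x_i),\qquad\text{where}\quad g(x)=\prod_{i=2}^kK_{h_i}(x_{i-1},x_i). \tag{8}
$$

The function $g$ does not depend on $n$ or on the data. By Lemma 2 it is continuous and positive on the compact set $\Delta^k$.

The posterior density of $(W_i)_{i\le k}$ is therefore proportional to $g_nf_n$. Here $f_n$ is the product of the $k$ densities in Lemma 3, and $g_n(w)$ is the value of $g$ at the point given by (6) at each time. If that point lies outside $\Delta^k$, then $f_n(w)=0$ and we set $g_n(w)=g(x^*)$.

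Let $f$ be the density of $\bigotimes_i\Lambda_i'$. Lemma 3 gives $f_n\to f$ pointwise. These are probability densities, so $\|f_n-f\|_1\to0$ by Scheffé's lemma. For fixed $w$, the point given by (6) tends to $x^*$, so $g_n\to g(x^*)$ pointwise and boundedly. By dominated convergence,

$$
\|g_nf_n-g(x^*)f\|_1\le\|g\|_\infty\|f_n-f\|_1+\int|g_n-g(x^*)|\,f\longrightarrow0 .
$$

In particular $\int g_nf_n\to g(x^*)>0$. So $g_nf_n/\int g_nf_n\to f$ in $L^1$, which is (d).

By (6), the deleted coordinate of $U_i$ equals minus the sum of its other coordinates, minus $n^{-1/2}\sum_jV_{ij}$. The last term tends to zero in $Q_n$-probability by (d). Under $\Lambda_i$ the same relation holds without that term, because the rows of $\Sigma_i$ sum to zero. Slutsky's lemma gives (b).

If every $x_{ij}^*$ is positive, that term is absent. Then $U_i$ is a fixed linear function of $W_i$, and (d) gives (c).

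Finally, (b) implies $X-\hat x\to0$ in $Q_n$-probability. Since $\hat x\to x^*$, this gives (a). ∎

## 4. Prediction and smoothing

The bounds in this section hold for every data set. We use the elementary moment bounds

$$
\|\mathbb EZ-\hat x_i\|_2\le\frac{2\theta}n,\qquad
\mathbb E\|Z-\hat x_i\|_2^2\le\frac1n+\frac{4\theta^2}{n^2}\qquad(Z\sim\pi_{\alpha+\mathbf n_i}). \tag{9}
$$

They hold because $\mathbb EZ-\hat x_i=(\alpha-\theta\hat x_i)/(n+\theta)$ and $\sum_j\operatorname{Var}Z_j\le1/(n+\theta+1)$.

The Wright–Fisher bridge from $x$ at time $t_{i-1}$ to $x'$ at time $t_{i+1}$ has, at time $t_i$, the density

$$
b_i(z\mid x,x')=B(x,z,x')\,\pi_\alpha(z),\qquad
B(x,z,x')=\frac{K_{h_i}(x,z)\,K_{h_{i+1}}(z,x')}{K_{h_i+h_{i+1}}(x,x')}.
$$

By Lemma 2 this formula extends continuously to boundary endpoints.

**Proposition 4.** *For $J\subset\{1,\dots,k\}\setminus\{i\}$, let $q_{i|J}$ be the posterior law of $X_i$ given the samples at the times in $J$. There is a constant $C$, depending only on $\alpha$ and the time grid, such that for all $n\ge1$ and $x,x'\in\Delta$,*

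$$
\begin{aligned}
d_{TV}\big(q_{i|J},\,p_{h_i}(x,\cdot)\big)&\le C\big(n^{-1}+\|\hat x_{i-1}-x\|_1\big)&&\text{if }\max J=i-1,\\
d_{TV}\big(q_{i|J},\,b_i(\cdot\mid x,x')\big)&\le C\big(n^{-1}+\|\hat x_{i-1}-x\|_1+\|\hat x_{i+1}-x'\|_1\big)&&\text{if }i-1,\,i+1\in J.
\end{aligned}
$$

Taking $x,x'$ to be the true frequencies gives the almost sure limits in [1, Corollary 3.5, Propositions 3.6 and 3.8]. Taking them to be the empirical frequencies gives plug-in errors of order $n^{-1}$. In [1] the bound is of order $n^{-1/2}$ for prediction, and no rate is given for the bridge.

*Proof.* The bound $|\xi_m(x,y)|\le c^{-m}(\sum_j|x_jy_j|)^m$ holds for complex $x,y$. By (4), the series (3) converges locally uniformly on $\mathbb C^{2d}$. So $K_h$ is entire, and in particular smooth.

Let $P_n=\bigotimes_i\pi_{\alpha+\mathbf n_i}$. For $\Phi$ smooth near $\Delta^k$, let $\|\Phi\|_{C^2}$ be the maximum on $\Delta^k$ of the absolute values of its derivatives of orders $0,1,2$. Taylor's formula at $\hat x$ and (9) give $|\int\Phi\,dP_n-\Phi(\hat x)|\le C_1\|\Phi\|_{C^2}/n$. Applying this to $g\cdot(\Phi-\Phi(\hat x))$ and using (8), we obtain

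$$
\Big|\int\Phi\,dQ_n-\Phi(\hat x)\Big|
=\frac{\big|\int g\cdot(\Phi-\Phi(\hat x))\,dP_n\big|}{\int g\,dP_n}
\le\frac{C_2\|\Phi\|_{C^2}}n. \tag{10}
$$

The same estimate holds for the model on the smaller grid $(t_l)_{l\in J}$.

By the Markov property, the density of $q_{i|J}$ with respect to $\pi_\alpha$, at $z$, is a posterior mean in that smaller model. It is the mean of $K_{h_i}(X_{i-1},z)$ in the first case, and of $B(X_{i-1},z,X_{i+1})$ in the second. These functions of the endpoints have $C^2$ norms bounded uniformly in $z\in\Delta$. By (10), each posterior mean is within $O(1/n)$ of the value at the empirical endpoints. Moving the endpoints to $x,x'$ changes that value by at most a constant times the distance moved. Integrating against $\pi_\alpha(dz)$ finishes the proof. ∎

The two finite-sample bounds of [1] that have explicit constants also admit short proofs.

**Proposition 5.**

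**(i)** *For $2\le i\le k$ and $x\in\Delta$,*

$$
d_{TV}\big(q_{i|\{i-1\}},\,p_{h_i}(x,\cdot)\big)\le
\mathbb E[N_{h_i}]\left(\frac{\|\hat x_{i-1}-x\|_1}2+\frac\theta{n+\theta}+\frac1{\sqrt{2(n+\theta+1)}}\right).
$$

**(ii)** *For $1<i<k$, $\rho>0$ and $n\ge n_0(\alpha,\rho,h_i,h_{i+1})$,*

$$
Q_n\big(\|X_i-\hat x_i\|_2\ge\rho/\sqrt n\big)\le2/\rho^2 .
$$

These imply the bounds in [1, Theorems 3.2 and 3.7], respectively. The high-probability form of Theorem 3.2 follows from (i) by Hoeffding's inequality and a union bound over the $d$ types, as in [1].

*Proof.* (i) By (1), both laws are obtained by drawing $m=N_{h_i}$, then $m$ types with count vector $\ell$, and then a point from $\pi_{\alpha+\ell}$. For $p_{h_i}(x,\cdot)$ the types are i.i.d. with law $x$. For $q_{i|\{i-1\}}$ they come from a Pólya urn with initial weights $\alpha+\mathbf n_{i-1}$.

After $l$ draws, the law of the next draw from the urn is within total variation distance

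$$
\frac{\theta+l}{n+\theta+l}\le\frac\theta{n+\theta}+\frac l{n+\theta+1}
$$

of $\hat x_{i-1}$. Couple the two sequences draw by draw. Given $m$, they differ with probability at most

$$
m\left(\frac{\|\hat x_{i-1}-x\|_1}2+\frac\theta{n+\theta}\right)+\min\left\{1,\frac{m^2}{2(n+\theta+1)}\right\}.
$$

Use $\min\{1,y\}\le\sqrt y$ and average over $m$. The mean $\mathbb E[N_{h_i}]$ is finite by (4).

(ii) Let $P=\pi_{\alpha+\mathbf n_i}$. By (8), given the other states, $X_i$ has law proportional to $\psi\,dP$, where $\psi(z)=K_{h_i}(x_{i-1},z)K_{h_{i+1}}(z,x_{i+1})$. The function $\psi$ is Lipschitz and bounded away from zero, with constants depending only on $\alpha,h_i,h_{i+1}$. By (9), the total variation distance from this conditional law to $P$ is

$$
\frac{\int|\psi-\int\psi\,dP|\,dP}{2\int\psi\,dP}\le\frac{\int|\psi-\psi(\hat x_i)|\,dP}{\min\psi}\le\frac{C(\alpha,h_i,h_{i+1})}{\sqrt n}.
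$$

By Markov's inequality and (9), the probability in (ii) is therefore at most $(1+4\theta^2/n)/\rho^2+C/\sqrt n$. This is at most $2/\rho^2$ for large $n$. ∎
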